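\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,booktabs,array}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fl}{Fl}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Spherical Fano varieties of dimension $\leq 4$]{Locally factorial spherical Fano varieties of dimension $\leq 4$ and arbitrary rank}
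\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are exactly 900 faithful spherical actions on locally factorial Fano varieties of dimension at most four, and 868 of them are on smooth varieties. The main step is a classification, by hand, of the 401 actions of rank three on fourfolds. We also add twenty actions to the list of Delcroix and Montagard in rank at most two. Finally we identify the underlying varieties: up to isomorphism there are 244 locally factorial spherical Fano fourfolds, of which 216 are smooth.
\end{abstract}

\maketitle

\section{Introduction}

Complete lists of complex Fano fourfolds exist only for special classes. The model is the list of the 124 toric ones, due to Batyrev and Sato \cite{Ba,Sa}. Spherical varieties, on which a Borel subgroup of a connected reductive group has a dense orbit, are the natural next class, since their Fano embeddings are again described by polytopes \cite{GH}.

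In this paper an \emph{action} is a pair $(X,\bar G)$, taken up to isomorphism. Here $X$ is a locally factorial Fano variety of positive dimension, and $\bar G\subset\Aut(X)$ is a connected reductive group which makes $X$ spherical and contains the neutral component of its own centralizer. This is the convention of Delcroix and Montagard \cite{DM}. Extending the results of Pasquier and Hofscheier on threefolds, they listed 337 actions of dimension $\leq4$ and rank $\leq2$. They left open the fourfolds of rank three, the smoothness of some of their examples, and the identification of the underlying fourfolds. We settle these three questions.

\begin{thm}\label{main}
There are exactly 900 actions of dimension at most four, distributed as follows. The variety is smooth for exactly 868 of them.
\[
\begin{array}{c|cccc}
\dim&1&2&3&4\\ \midrule
\rank=0&1&2&6&10\\
\rank=1&1&5&15&57\\
\rank=2&&5&44&211\\
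\rank=3&&&18&401\\
\rank=4&&&&124\\ \midrule
\text{total}&2&12&83&803
\end{array}
\]
\end{thm}

\begin{thm}\label{varieties}
Up to isomorphism of varieties, there are exactly 244 locally factorial spherical Fano fourfolds, and 216 of them are smooth.
\[
\begin{array}{c|cccccccc|c}
\text{Picard number}&1&2&3&4&5&6&7&8&\text{total}\\ \midrule
\text{toric}&1&9&28&47&27&10&1&1&124\\
\text{smooth, not toric}&1&12&39&33&7&&&&92\\
\text{singular}&1&10&16&1&&&&&28
\end{array}
\]
\end{thm}

In rank $\leq2$ we find 357 actions rather than 337. The following are absent from the count in \cite{DM}.
\begin{itemize}
\item The flag variety $\Sp_4/B$.
\item The threefolds $(\bbP^1\times\bbP^1)\times\bbP^1$ and $\bbP^2\times\bbP^1$, of rank one under $\SL_2^2$.
\item Seventeen horospherical actions of rank two with semisimple part $\SL_2^2$. The normal form in \cite[\S3.4]{DM} omits the case where the two colors have nonzero proportional images. An example is $\bbP(\bbC^2\oplus\bbC^2)\times\bbP^1$, with a torus acting on the last factor.
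\end{itemize}

It is reported in \cite{DM} that G.~Hamm was classifying the canonical spherical Fano fourfolds of rank three. Such a list must contain our polytopes of rank three. We have not been able to compare with it, and we do not use it. In Picard number two, our varieties overlap with the classifications of torus actions of complexity one in \cite{FHN,BM}.

The proof separates the actions according to their Cox ring. If it is a polynomial ring, the action can be read on the list of Batyrev and Sato. Otherwise, in rank three, we show that the faces of the polytope which avoid the colors fill a convex cone, and that this cone has very few possible subdivisions. The elementary tools are adapted from the toric arguments of Batyrev \cite{Ba} and Casagrande \cite{Ca}. We quote the lists of toric Fano manifolds of dimension $\leq4$. From \cite{DM} we quote the general description of the homogeneous spaces and two short lists of embeddings, recalled in Section~\ref{low}. These are not affected by the omissions above.

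Section~\ref{prelim} contains the background on polytopes and Cox rings, and Section~\ref{toric} counts actions on toric manifolds. Section~\ref{three} treats the other fourfolds of rank three. The two theorems are deduced in Sections~\ref{low} and~\ref{under}. The lists are in the appendix.

\section{Preliminaries on spherical varieties}\label{prelim}

\subsection{Combinatorial data and polytopes}

We replace $\bar G$ by its cover $G=G^{sc}\times C$, where $G^{sc}$ is simply connected and $C$ is the connected center of $\bar G$. Let $M$ be the weight lattice, $N$ its dual, $\Sigma\subset M$ the set of spherical roots, and $\mathcal V=\{\sigma\leq0\ \forall\sigma\in\Sigma\}$ the valuation cone. A color $D$ has an image $\rho(D)\in N$ and a coefficient $m_D$ in the standard anticanonical divisor. We have $\dim X=\rank X+\dim G/P$, where the parabolic subgroup $P$ contains no simple factor of $G$. See \cite[\S2]{DM} for all this.

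Our convention gives $X^*(C)=M/(M\cap\bbQ\Sigma)$ by \cite{BP}. The inclusion of $M$ in the character group of a Borel subgroup $B$ is therefore determined by $\Sigma$ and by the restrictions of the coroots to $M$. So, by \cite{Lo}, the combinatorial data are to be considered up to abstract isomorphisms of lattices and Dynkin diagrams.

\begin{prop}[{\cite[Theorem 1.9]{GH}, \cite[\S2.7]{DM}}]\label{poly}
The locally factorial Fano embeddings of a spherical homogeneous space correspond to the polytopes $\Omega\subset N_\bbR$ with the following properties.
\begin{enumerate}
\item The origin is interior, and $\Omega$ contains all the points $\rho(D)/m_D$.
\item Each vertex is one of these points or belongs to $N\cap\mathcal V$.
\item Let $F$ be a facet which meets the interior of $\mathcal V$. The $\rho(D)$ with $\rho(D)/m_D\in F$ are distinct, and together with the remaining vertices of $F$ they form a basis of $N$.
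\end{enumerate}
\end{prop}

The vertices which are not color points correspond to the $G$-stable prime divisors. The facets in (3) correspond to the closed orbits, and a $B$-stable prime divisor contains such an orbit exactly when its point lies on the facet. The group $\Pic X$ is the quotient by $M$ of the free group on the $B$-stable prime divisors. We call two vertices \emph{equivalent} if their divisors are linearly equivalent. For a lattice polytope this means that some element of $M$ takes the values $1$ and $-1$ on them and vanishes on the points of all the other divisors.

\subsection{The case $G^{sc}=\SL_2$}

This is the case $\rank X=\dim X-1$. Unless the action is horospherical, there is a single spherical root $h$, which we call the \emph{height}. There are then two types \cite[\S\S5.1--5.2]{DM}.
\begin{itemize}
\item Type T: $h=\alpha$, and there are two colors, with images $d_1,d_2$ of height $1$. If $d_1=d_2$ we speak of a \emph{double color}.
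\item Type N: $h=2\alpha$, and there is one color, with image $d$ of height $2$.
\end{itemize}
In both types $m_D=1$, and all such data with $h$ primitive occur. The color points are exactly the vertices of $\Omega$ of positive height, and we call them colors too.

\begin{defn}
Put $\delta=-h$. A vertex is \emph{horizontal} if $h=0$ on it and \emph{negative} if $h<0$. We write $Z$ and $W$ for these two sets of vertices, and set
\[L=Z\cup W,\qquad A=\sum_{w\in W}\delta(w).\]
A facet is \emph{lower} if it has a negative vertex, and \emph{unimodular} if its vertices form a basis of $N$.
\end{defn}

Condition (3) now says that every lower facet is unimodular and contains no double color. Actions of type T or N are classified by the pairs $(\Omega,h)$ up to $\GL(N)$.

\subsection{Cox rings}

Let $Y$ be the wonderful variety attached to the spherical closure of the generic stabilizer. By \cite[Theorem 4.3.2]{Br} (see also \cite{Ga}), the Cox ring $R$ of $X$ is obtained from that of $Y$ as follows. One adds a variable $z_v$ for each $G$-stable prime divisor. One then equates the section of the boundary divisor of $Y$ with spherical root $\sigma$ to the monomial $\prod z_v^{-\langle\sigma,v\rangle}$. We need the following cases; for (T) and (N) compare \cite{BBDG}.
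\begin{itemize}
\item[(H)] For a horospherical action, $Y$ is a flag variety and $R$ is a polynomial ring over its Cox ring.
\item[(T)] In type T, $R=\bbC[x_1,x_2,y_1,y_2,z_v]/(f)$ with $f=x_1y_2-x_2y_1-\prod z_v^{\delta(v)}$.
\item[(N)] In type N, $R=\bbC[x_0,x_1,x_2,z_v]/(f)$ with $f=x_0x_2-x_1^2-\prod z_v^{\delta(v)}$.
\item[(I)] If $G^{sc}=\SL_2^2$ and $\Sigma=\{\alpha_1\}$ or $\{2\alpha_1\}$, then $R$ is as in (T) or (N) with two more variables. They do not occur in $f$, and they span the standard module of the second factor.
\item[(D)] If $G^{sc}=\SL_2^2$ and the only spherical root is proportional to $\alpha_1+\alpha_2$, then $R$ has the form (T), and the $x_i,y_i$ span $\bbC^2\otimes\bbC^2$.
\end{itemize}
Variables in the same simple $G^{sc}$-module have the same degree in $\Pic X$. We write $\mathfrak m$ for the ideal generated by the variables.

\begin{lem}\label{converse}
Let $X$ be a locally factorial Fano variety whose graded Cox ring is presented in one of these forms. In case (H), assume that $Y$ is a product of projective spaces under special linear groups. Then $G^{sc}$ and the torus of rescalings of the simple modules which preserve the relation define an action of the corresponding kind. Every action of that kind is obtained in this way.
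\end{lem}

\begin{proof}
Graded automorphisms of $R$ act on $X$, which is the Proj of the anticanonical subring. A Borel subgroup has a dense orbit in $\operatorname{Spec}R$. This is clear in case (H). In the other cases, rescale all the $z_v$ to $1$. What remains is $\SL_2$ under at least $B\times T$, or an affine quadric surface under $B$, multiplied by $\bbC^2$ in case (I).

Thus $R$ is multiplicity free, and any torus commuting with the group acts by rescalings. We therefore have an action. Its kind is detected by $\dim C$ and by the module $\mathfrak m/\mathfrak m^2$. Conversely, for a given action, $C$ acts by rescalings, and all rescalings commute with $G$ and so come from $C$.
\end{proof}

\begin{prop}\label{smooth}
In types T and N, the variety $X$ is toric if and only if $A=1$. It is singular if and only if some lower facet $F$ contains all the colors and satisfies $\sum_{v\in F\cap L}\delta(v)\geq2$.
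\end{prop}

\begin{proof}
The variety is toric exactly when $R$ is a polynomial ring. If $A=1$, the relation eliminates a variable. If $A\geq2$, then $\operatorname{Spec}R$ is singular.

Since $X$ is locally factorial, an open subset of $\operatorname{Spec}R$ is a torsor over $X$. The hypersurface $f=0$ is singular exactly where all the color variables vanish and the monomial vanishes to order at least two. It suffices to test this over the closed orbits. Over the orbit attached to $F$, the variables of a divisor all vanish exactly when its point lies on $F$.
\end{proof}

\section{Actions on toric manifolds}\label{toric}

A locally factorial toric variety is smooth. Let $t_n(\mu_1,\dots,\mu_k)$ be the number of isomorphism classes of smooth Fano $n$-polytopes endowed with an unordered family of disjoint sets of vertices, of sizes $\mu_i$, each consisting of equivalent vertices.

\begin{prop}\label{marked}
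The actions of the following kinds on toric $n$-folds are counted by
\[
\begin{array}{c|c|c|c|c}
\text{(H)},\ Y=\prod\bbP^{\mu_i-1}&\text{(T)}&\text{(N)}&\text{(I)},\ \Sigma=\{2\alpha_1\}&\text{(D)}\\ \midrule
t_n(\mu_1,\dots,\mu_k)&t_n(2,2)&t_n(3)&t_n(3,2)&t_n(4)
\end{array}
\]
Those of kind (I) with $\Sigma=\{\alpha_1\}$ are counted by the variant $t_n(2,2;2)$ of $t_n(2,2,2)$ in which one pair is distinguished.
\end{prop}

\begin{proof}
In each case $R$ is the symmetric algebra of a sum of homogeneous simple modules. Choosing bases gives a toric structure, in which each nontrivial module marks a set of equivalent vertices. The marked polytope is determined by the degrees of the variables, hence by the graded module $\mathfrak m/\mathfrak m^2$, which is an invariant of the action. Lemma~\ref{converse} gives the inverse construction.
\end{proof}

\begin{prop}\label{tvalues}
We have $t_3(2)=21$, $t_4(2)=164$, $t_4(2,2)=81$ and $t_4(3)=40$. In particular, there are $164+81+40=285$ actions of rank three on toric fourfolds.
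\end{prop}

\begin{proof}
Two vertices are equivalent exactly when they have the same coefficient in every linear relation. Up to its symmetries, a polytope contributes to $t_n(2)$ once for each class of size $\geq2$, and to $t_n(3)$ once for each class of size $\geq3$. It contributes to $t_n(2,2)$ once for each pair of classes of size $\geq2$ and once for each class of size $\geq4$. The classes are read on the relations in \cite{Ba,Sa}. The result is in Table~\ref{tabtoric} for $n=4$ and in the third column of Table~\ref{tabord} for $n=3$.
\end{proof}

\section{Non-toric fourfolds of rank three}\label{three}

In this section $N\simeq\bbZ^3$, the type is T or N, and $A\geq2$. We call $(\Omega,h)$ \emph{ordinary} if all facets are unimodular and there is no double color, and \emph{exceptional} otherwise. We write $abc$ for the vector $(a,b,c)$, a bar on a digit being a minus sign. Linear forms are written $[a,b,c]$.

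\begin{thm}\label{rank3}
There are 116 actions of rank three on non-toric fourfolds. The ordinary ones, 56 of type T and 21 of type N, are in Table~\ref{tabord}. The exceptional ones, 19 of type T and 20 of type N, are in Table~\ref{tabexc}. The variety is singular for exactly 29 of them.
\end{thm}

\subsection{Ordinary polytopes}

Here $\Omega$ is one of the 18 smooth Fano polytopes \cite{Ba,WW}. The only conditions on $h$ are that it is primitive, that its positive values on the vertices are $(1,1)$ or $(2)$, and that $A\geq2$. Table~\ref{tabord} lists the solutions up to the symmetries of $\Omega$.

We give the computation for the longest row, 3.29. The values of $h=[a,b,c]$ on the vertices are $a$, $a+c$, $\pm c$, $b$ and $b'=c-a-b$, and a symmetry exchanges $b$ and $b'$.

In type T we have $|c|\leq1$. If $c=1$, then $a\leq0$ and $b+b'=1-a$, so the positive values add up to at least $3$. If $c=0$, then either $a=1$ and $A=1$, or $b=b'=1$. If $c=-1$, then either $a=1$ and $\{b,b'\}$ is $\{-1,-1\}$ or $\{0,-2\}$, or, up to symmetry, $b=1$ and $a\in\{0,-1,-2\}$.

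In type N, $c=2$ is impossible in the same way, and $c=0$ gives $a=-1$, $\{b,b'\}=\{2,-1\}$. For $c=-2$, the triple $(a,b,b')$ is a permutation of $(0,-1,-1)$, which gives two solutions.

\subsection{The cone spanned by $L$}

For a facet $F$, let $u_F$ be the linear form equal to $1$ on $F$. If $F$ is lower, then $u_F$ is integral, so
\begin{equation}\label{below}
u_F(x)\leq0\quad\text{for every vertex }x\notin F.
\end{equation}
The cones over the lower facets cover the half-space $h\leq0$.

A horizontal edge $[v,v']$ lies on exactly one lower facet $\{v,v',w\}$. Hence $v,v'$ is a basis of $\ker h$ and $\delta(w)=1$. A facet which is not lower has the form $\{d,v,v'\}$, $\{d_1,d_2,v\}$ or $\{d_1,d_2,v,v'\}$, with $v,v'\in Z$. In type T the first kind is unimodular, so only the two facets through $[d_1,d_2]$ can fail to be so.

The next two lemmas are versions of known facts on smooth Fano polytopes \cite{Ba,Ca}.

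\begin{lem}\label{sum}
Let $x\neq y$ be non-adjacent vertices in $L$. Then $s=x+y$ is zero or belongs to $L$. If $s\in W$, every facet through $s$ contains exactly one of $x$ and $y$, and the neighbors of $s$ form a $4$-cycle in which $x$ and $y$ are opposite.
\end{lem}

\begin{proof}
The point $s$ lies in the cone over a lower facet $F$, and $u_F(s)\leq1$ by \eqref{below}. So $s$ is zero or a vertex of $F$. If $s\in W$, every facet $F$ through $s$ is lower and satisfies $u_F(x)+u_F(y)=1$. The rest follows.
\end{proof}

\begin{lem}\label{match}
Let $x\neq y$ be non-adjacent vertices in $L$, not both horizontal. Then $x$ is adjacent to all the other vertices of $L$, except possibly $-x$.
\end{lem}

\begin{proof}
Let $y'\neq-x$ be another non-neighbor. Then $s=x+y\in W$ and $s'=x+y'\in L$. Since $y+s'=y'+s$ and no vertex is a midpoint, the vertices $y,y',s,s'$ are distinct.

A facet through $s$ and $x$ does not contain $y'$. Neither does a facet $F$ through $s$ and $y$: it has $u_F(x)=0$, so it would also contain $s'$. Hence $s$ and $y'$ are not adjacent, and $t=s+y'=s'+y$ belongs to $W$. In particular $s'$ and $y$ are not adjacent.

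By Lemma~\ref{sum}, the neighbors of $t$ are $s,s',y',y$ in cyclic order. The facet $\{t,s,s'\}$ must contain $x$ or $y$, which forces $t=x$. Then $x$ is the midpoint of $s$ and $s'$, a contradiction.
\end{proof}

Let $\Gamma$ be the convex cone generated by $L$.

\begin{lem}\label{cone}
The cone $\Gamma$ is the union of the cones over the faces of $\Omega$ which have all their vertices in $L$. If $\dim\Gamma=3$ and $\ell\neq\delta$ is the primitive inner normal of a facet of $\Gamma$, then the minimum of $\ell$ on the colors is $-1$.
\end{lem}

\begin{proof}
Let $\varphi$ be the function which is linear on the cone over each facet and equals $\max(h,0)$ at the vertices. It exists because lower facets are simplices, while $\varphi=h$ on the others. Note that $\varphi\geq0$ and $\varphi\geq h$. We check that $\varphi$ is convex across each edge $[a,b]$.

If one of the two facets through this edge is not lower, this follows from $\varphi\geq h$. Otherwise their third vertices satisfy $c+c'=pa+qb$, with integers $p,q$ such that $p+q\leq1$. Say $q\leq0$. Let $\psi$ be one of $\varphi$ and $\varphi-h$ which vanishes at $a$. Then
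\[\psi(c)+\psi(c')\geq0\geq p\psi(a)+q\psi(b),\]
as required. So $\varphi$ is convex, and so is its zero set. This proves the first claim.

The facet $\ell=0$ of $\Gamma$ contains an edge $[a,b]$ with a negative vertex. On the outer side of this edge there is a unimodular facet $\{a,b,d\}$, where $d$ is a color. Thus $\ell(d)=-1$, and $\varphi=-h(d)\ell$ on that facet. Convexity gives $-h(d)\ell\leq\varphi$ everywhere, so $\ell\geq-1$ on all colors.
\end{proof}

\begin{lem}\label{onev}
Let $\{d_1,d_2,v\}$ be a facet with $v\in Z$, and denote images in $N/\bbZ v$ by a bar.
\begin{enumerate}
\item If $\bar\Gamma$ is generated by a basis formed of two vectors of negative height, the facet is unimodular.
\item If $\bar\Gamma$ is the ray through $\bar w$, where $w\in W$ is adjacent to $v$, then $\bar d_1+\bar d_2=-k\bar w$ with $k=2/\delta(w)$, and the facet has determinant $\pm k$.
\end{enumerate}
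\end{lem}

\begin{proof}
(1) In that basis, write $\delta=[p,q]$ with $1\leq p\leq q$. By Lemma~\ref{cone}, one color has image $(-1,j)$. Then $qj=p-1$, so $j=0$. By the same lemma, the other color has image $(i,-1)$.

(2) The two facets through $[v,w]$ are $\{v,w,d_1\}$ and $\{v,w,d_2\}$, and both are unimodular. This gives the relation and the determinant. Taking heights gives the value of $k$.
\end{proof}

From now on $(\Omega,h)$ is exceptional. In each case below we first find $L$ and choose coordinates with $\delta=[0,0,1]$. A color is then $(i,j,-\eta)$, with $\eta=1$ in type T and $\eta=2$ in type N, and we record it as $(i,j)$. Inequality \eqref{below} and Lemma~\ref{cone} leave finitely many positions for it. The names $a_1,\dots,c_5$ refer to the sets $L$ in Table~\ref{tabexc}.

\subsection{Case when $\Gamma$ is a half-space}

This case includes all double colors. The set $Z$ spans a smooth Fano polygon, say with $q$ vertices. Some negative vertex has $\delta=1$, so $k=|W|\geq2$.

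The lower facets form a triangulated disc with $3k+q-3$ interior edges. The number of non-adjacent pairs in $L$ which contain a negative vertex is therefore
\[e=\binom k2+kq-(3k+q-3)=(k-1)\Big(\frac k2+q-3\Big).\]
These pairs are disjoint by Lemma~\ref{match}, so $e\leq k$. Hence $(k,q,e)$ is $(2,3,1)$, $(2,4,2)$ or $(3,3,3)$.

Suppose $k=3$. Then $Z=\{x,y,z\}$ with $x+y+z=0$, and Lemma~\ref{sum} gives $W=\{w,w+x,w+x+y\}$ after renaming. Let $u_1,u_2,u_3$ be the forms of the facets $\{y,z,w\}$, $\{z,x,w+x\}$ and $\{x,y,w+x+y\}$. Their sum is zero, so by \eqref{below} they all vanish on a color $d$. Then $u_1-u_2$ takes the value $\eta$ on $d+\eta w\in\ker h$. But $u_1-u_2$ is divisible by $3$ on $\ker h$, a contradiction.

So $k=2$. The two negative vertices are adjacent, since their sum is not a vertex. Hence $W=\{w,w+z\}$ with $z\in Z$, and if $q=4$ the second non-adjacent pair shows that $-z\in Z$. Up to exchanging $z$ and $-z$, this gives the sets $a_1,a_2,a_3$. The facets through the horizontal edges impose
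\[
\begin{array}{ll}
a_1:& i+j\leq0,\quad i-2j\leq0,\quad j-2i\leq\eta;\\
a_2:& i+|j|\leq0,\quad |j|-i\leq\eta;\\
a_3:& i+j\leq0,\quad i\leq0,\quad j-i\leq\eta,\quad -i-2j\leq\eta.
\end{array}
\]

Let $\eta=1$. The solutions are $(0,0)$ and, for $a_2$ and $a_3$, also $(-1,0)$. Taking both as colors gives the ordinary polytopes 5.3 and 5.2. So the color is double.

Let $\eta=2$. The solutions are $(0,0)$ and $(-1,0)$, together with $(-2,0),(-1,\pm1)$ for $a_2$ and $(-2,0),(-1,1),(0,-1)$ for $a_3$.

The symmetries of $a_2$ act by $i\mapsto-\eta-i$ and $j\mapsto-j$, and that of $a_3$ by $(i,j)\mapsto(i+j,-j)$. The symmetry of $a_1$ fixes its solutions. We obtain the first three rows of the table.

\subsection{Case when the largest subspace of $\Gamma$ is a line}

The line is spanned by two vertices $\pm v\in Z$. We project along it, as in \cite[\S2.4]{Ba}.

By Lemma~\ref{sum}, a nonzero image $\bar x$ of a vertex of $L$ has a lift $x^+$ adjacent to $v$ and a lift $x^-$ adjacent to $-v$. They satisfy $x^+-x^-=\epsilon_xv$ with $\epsilon_x\in\{0,1\}$, and we say that $x$ is \emph{doubled} if $\epsilon_x=1$. By Lemma~\ref{match}, if a negative vertex is doubled, no other vertex is. The images form a chain of $r$ vectors in the pointed cone $\bar\Gamma$. Two consecutive ones $\bar x,\bar y$ give facets $\{v,x^+,y^+\}$ and $\{-v,x^-,y^-\}$.

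Let $\bar a,\bar s,\bar b$ be consecutive, and write
\[a^++b^+=ks^++lv,\qquad a^-+b^-=ks^--l'v.\]
Here $k\geq1$, while $l,l'\leq1-k$ by \eqref{below}. Subtracting gives $\epsilon_a+\epsilon_b=k\epsilon_s+l+l'$.

If $\epsilon_s=0$, then $k=1$ and $\epsilon_a=\epsilon_b=l=l'=0$. If $\epsilon_s=1$, then $\epsilon_a=\epsilon_b=0$, because $s$ is negative, and $k\leq2$. The value $k=2$ would give $a+b=s^++s^-$. A facet through $[s^+,s^-]$, which is an edge by Lemma~\ref{match}, would then have four vertices. So $k=1$ in all cases, and $a+b\in\{s^+,s^-\}$. Finally $r\leq3$, since otherwise the first and fourth vectors of the chain would be opposite.

Suppose $r=1$. By Lemma~\ref{onev}(2) the negative vertex has $\delta=1$, so it is doubled and $L=b_1$. We may take $d_1=(0,1)$, and then $d_2=(i,-1)$. The forms $[1,1,0]$ and $[-1,2,1]$ of two facets through $d_1$ give $-3\leq i\leq1$. The symmetry acts by $i\mapsto-2-i$.

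Suppose $r\geq2$. If both ends of the chain are negative, then $Z=\{\pm v\}$ and $\Omega$ is ordinary by Lemma~\ref{onev}(1). So one end is horizontal. As $A\geq2$, the set $L$ is $b_2$, $b_3$ or $b_4$. By Lemma~\ref{cone}, the minimum of $j$ on the colors is $-1$.

\smallskip
\emph{The set $b_2$.} We have $i+j\leq0$ and $j-i\leq\eta$, and the symmetry is $i\mapsto-\eta-i$. Type N gives $(i,-1)$ with $-3\leq i\leq1$. In type T only one color has $j=-1$, since any such color lies on the outer facet through $[001,101]$. So, up to symmetry, the colors are $(0,0)$ and $(i,-1)$ with $-2\leq i\leq1$. The value $i=0$ is ordinary.

\smallskip
\emph{The set $b_3$.} We have $|i|+j\leq0$, and the symmetry is $i\mapsto-i$. Type N gives $(0,-1)$ and $(1,-1)$. In type T, the pairs containing $(0,-1)$ are ordinary. The pair $(\pm1,-1)$ puts a non-primitive edge on a lower facet. There remains $\{(0,0),(1,-1)\}$.

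\smallskip
\emph{The set $b_4$.} We have $i+j\leq-\eta$ and $j\leq i$. Type N gives $(-1,-1)$. Type T gives only the ordinary pair $\{(-1,-1),(0,-1)\}$.

\subsection{Case when $\Gamma$ is pointed}

Since some facet is not lower, $Z\neq\emptyset$. On a two-dimensional face of $\Gamma$, three consecutive vertices satisfy $a+b=s$ by Lemma~\ref{sum}. So such a face carries at most three vertices. Together with Lemma~\ref{match}, this shows that \emph{the non-adjacent pairs in $L$ are disjoint}.

Suppose $\dim\Gamma=2$. Then Lemma~\ref{onev}(2) and $A\geq2$ give $L=c_0$, $d_1=(0,1)$ and $d_2=(i,-1)$. The origin is interior and the facet $\{d_1,d_2,001\}$ is unimodular, so $i=-1$.

From now on $\dim\Gamma=3$.

\begin{lem}\label{pointed}
One of the following holds.
\begin{enumerate}
\item $\Gamma$ is generated by a basis $x,y,z$. With $t=x+y+z$, the other elements of $L$ form one of the sets $\emptyset$, $\{t\}$, $\{x+y\}$, $\{t,x+y\}$, $\{t,x+t\}$.
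\item $L=\{x,y,z,t\}$ with $x+y+z=2t$.
\item $L=\{x,x',y,y',t\}$ with $x+x'=y+y'=t$.
\end{enumerate}
In (2) and (3), $\{x,y,t\}$ is a facet.
\end{lem}

\begin{proof}
The faces in $\Gamma$ form a triangulated disc with $k$ vertices, of which $b\geq3$ lie on the boundary. Counting edges gives $3k-3-b\geq\binom k2-\lfloor k/2\rfloor$. So $k=3$, or $(k,b)$ is one of the following.

\emph{$(4,3)$.} The interior vertex $t$ has three neighbors, so $x+y+z=mt$. We have $m\geq1$ because $\Gamma$ is pointed, and $m\leq2$ by \eqref{below}.

\emph{$(4,4)$.} There is one non-adjacent pair, and its sum is a vertex.

\emph{$(5,3)$.} There is one non-adjacent pair. Its sum $s$ is not on an extremal ray, so it is interior. The pair thus consists of a boundary vertex $x$ and the other interior vertex $t$. The neighbors of $t$ give $s+y+z=mt$ with $m\leq2$. Hence $x+y+z=(m-1)t$ and $m=2$.

\emph{$(5,4)$.} The two non-adjacent pairs are disjoint, so they are the diagonals of the boundary quadrilateral. If both sums were boundary vertices, two vertices would be opposite. So one sum is the interior vertex. This gives (3) or the set $\{t,x+y\}$ in (1).

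\emph{$(6,3)$.} Each interior vertex is non-adjacent to a boundary vertex, and their sum is again interior. Iterating, we get a cycle. Along it a nonempty sum of boundary vertices vanishes, which is impossible.
\end{proof}

Assume first that $Z=\{v\}$. Then $\{d_1,d_2,v\}$ is a facet which is not unimodular. Lemma~\ref{onev}(1) excludes cases (1) and (3). In case (2) we may take $v=x$ and $\delta(y)\geq\delta(t)$. By Lemma~\ref{cone}, one color has image $-\bar t+q\bar y$ with $q\geq0$. Its height is $1$, so $q=0$ and $\delta(t)=\delta(y)=\delta(z)=1$. Then $2\delta$ is the sum of the two normals of $\bar\Gamma$, and Lemma~\ref{cone} gives $\bar d_1=\bar d_2=-\bar t$. This is impossible for a facet.

Therefore $Z$ spans a facet of $\Gamma$, and $|W|\geq2$.

In cases (2) and (3), take $x,y,t$ as basis, with $x,y\in Z$. The other normals of $\Gamma$ are $[2,0,1],[0,2,1]$ in case (2), and $[1,0,1],[0,1,1],[1,1,1]$ in case (3). They cannot all equal $-1$ at a point $(i,j,-2)$, which excludes type N. In type T we get $i,j\geq0$ and $i+j\leq1$. A pair containing $(0,0)$ is ordinary. For the remaining pair, $[1,1,1]$ is nonnegative on $\Omega$, which is impossible.

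In case (1), $\Gamma$ is the positive octant, and both $i$ and $j$ have minimum $-1$ on the colors. The set $L$ is one of $c_1,\dots,c_5$, or $\{100,010,001,111,211\}$. For the last set, the form $[1,1,-2]$ gives $i+j\leq-2\eta$. This leaves no position in type N, and only one in type T, where two are needed. For $c_1,\dots,c_5$, type N gives the single position $(-1,-1)$. It remains to treat type T.

\smallskip
\emph{The set $c_1$.} We have $i+j\leq0$. As for $b_2$, exactly one color has $j=-1$. If it is $(-1,-1)$, the second color is $(-1,0)$ or $(0,0)$, both ordinary, or $(-1,1)$, which puts a non-primitive edge on a lower facet. Otherwise the pair lies in $\{(0,-1),(1,-1)\}\times\{(-1,0),(-1,1)\}$. For the pair $(1,-1),(-1,1)$ the origin is not interior. Three pairs remain.

\smallskip
\emph{The sets $c_2$ and $c_3$.} We have $i+j\leq-1$. If one color is $(-1,-1)$, every facet which is not lower is unimodular. There remains $\{(0,-1),(-1,0)\}$.

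\smallskip
\emph{The set $c_4$.} We have $i,j\leq0$. The pair $\{(-1,-1),(0,0)\}$ is ordinary. Two pairs remain, up to exchanging $i$ and $j$.

\smallskip
\emph{The set $c_5$.} We have $i+j\leq-1$, $i\leq2j+1$ and $j\leq2i+1$. Only one position is left, so there is no pair.

\begin{proof}[End of the proof of Theorem~\ref{rank3}]
We have shown that every exceptional pair is in Table~\ref{tabexc}. Conversely, take an entry of this table. Its lower facets are the triangles in $\Gamma$ described above, the triangles joining a color to a non-horizontal boundary edge of $\Gamma$, and, for type T in the rows $c_0,\dots,c_4$, the triangle $\{d_1,d_2,001\}$. Substituting the coordinates shows that they are unimodular and satisfy \eqref{below}. So each entry defines an action.

The entries are pairwise non-isomorphic, because the pairs $(L,h)$ are, and we have divided by their symmetries. Proposition~\ref{smooth} gives the singular entries. There are 24 in Table~\ref{tabord} and five in Table~\ref{tabexc}; in these five the relevant facet is $\{d,001,101\}$.
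\end{proof}

\section{Actions of rank at most two}\label{low}

\subsection{Rank zero}

Write $\Fl_3=\SL_3/B$, and $Q^n$ for the smooth quadric. The flag varieties of simple groups of dimension at most four are $\bbP^1$, $\bbP^2$, $\bbP^3$ (under $\SL_4$ and under $\Sp_4$), $Q^3$, $\Fl_3$, $\bbP^4$, $Q^4$ and $\Sp_4/B$. With their products, they give $1,2,6,10$ actions in dimensions $1,2,3,4$.

\subsection{Rank one}

Consider a horospherical action with flag variety $Y$, and let $m_i$ be the coefficients of $-K_Y$. By Proposition~\ref{poly}, the action is given by integers $n_i=\rho(D_i)$ with $|n_i|<m_i$, and by a segment. Each end of the segment is $\pm1$, or is a point $n_i/m_i$ with $n_i=\pm1$ lying strictly beyond the other color points. Up to sign and to the symmetries of $Y$, the numbers of choices are
\[
\begin{array}{c|ccccccc}
Y&\text{point}&\bbP^1&\bbP^2,\ Q^3&\bbP^3&(\bbP^1)^2,\ \Fl_3&(\bbP^1)^3&\bbP^2\times\bbP^1\\
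(m_i)&&(2)&(3)&(4)&(2,2)&(2,2,2)&(3,2)\\ \midrule
&1&3&4&5&7&10&15
\end{array}
\]
For $(2,2,2)$ with a distinguished color, there are 7 choices in which this color is $0$ and 12 in which it is not. We get $1,3,11,46$ horospherical actions in dimensions $1,2,3,4$. By Proposition~\ref{marked}, we also get
\[t_3(2,2)=7,\quad t_3(3)=4,\quad t_4(4)=5,\quad t_4(3,2)=15,\quad t_4(2,2;2)=19.\]
These varieties are toric unless $Y$ is $\Fl_3$ or $Q^3$. In those two cases, $R$ is defined by a nondegenerate quadratic form in the color variables. A closed orbit lies in at most one color. So, as in Proposition~\ref{smooth}, the only singular variety is the cone over $Q^3$.

For the other actions we use Akhiezer's classification \cite{Ak}, as worked out in \cite[\S3 and \S7.2]{DM}. The primitive spaces of dimension $\leq4$ are the open orbits of
\[\bbP^1\times\bbP^1,\ \bbP^2\ (\SL_2),\qquad Q^3,\ \bbP^3\ (\SL_2^2),\qquad \bbP^2\times(\bbP^2)^*\ (\SL_3),\qquad Q^4,\ \bbP^4\ (\Sp_4).\]
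These spaces, and their products with flag varieties, have only the evident completion. There are two more spaces, induced from $\SL_2$ to $\SL_3$. One has the two embeddings $\bbP^2\times\bbP^2$ and its blowup along the diagonal. The other has no locally factorial Fano embedding. This gives $0,2,4,11$ actions, all on smooth varieties. The totals in rank one are $1,5,15,57$.

\subsection{Rank two}

In Tables~\ref{tabord} and~\ref{tabexc}, the sign $*$ marks the entries whose two colors are equivalent. The signs $\dagger$ and $\ddagger$ mark those having a pair of equivalent horizontal vertices, $\ddagger$ being used when these vertices are opposite. No entry has two such pairs.

\begin{prop}\label{up}
On non-toric varieties, there are bijections between:
\begin{enumerate}
\item actions of rank two on threefolds, and entries marked $\ddagger$ (7 of type T, 5 of type N);
\item actions of kind (I) on fourfolds, and entries marked $\dagger$ or $\ddagger$ (12 of type T, 13 of type N);
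\item actions of kind (D) on fourfolds, and entries marked $*$ (13).
\end{enumerate}
In (2) and (3) the variety is unchanged.
\end{prop}

\begin{proof}
For (1), multiply by the toric $\bbP^1$. Conversely, if $v$ and $-v$ are equivalent, all the other vertices lie in a complement of $\bbZ v$, so the action is such a product.

For (2) and (3), replace the second factor $\SL_2$ by its maximal torus. The presentation of $R$ is then read as one of kind (T) or (N). It has two variables of equal degree outside $f$ in case (2), and $\deg x_i=\deg y_i$ in case (3). By Lemma~\ref{converse} we can pass in both directions. In case (3), transposition exchanges the two factors, so it does not matter which one is called the second.
\end{proof}

There are five toric surfaces. For threefolds we obtain $t_3(2)+t_3(2,2)+t_3(3)+12=44$ actions.

For fourfolds, $G^{sc}$ is $\SL_3$ or $\SL_2^2$, and in the first case the action is horospherical \cite[\S3.5]{DM}. In the second case, an action with one spherical root is of kind (I) or (D) by \cite{BP}.

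There are exactly 13 actions with two spherical roots \cite[\S3.4 and \S\S6.2--6.3]{DM}. Twelve of them are identified there. These are the five products
\begin{equation}\label{five}
\bbP^3\times\bbP^1,\quad Q^3\times\bbP^1,\quad(\bbP^1)^4,\quad(\bbP^1)^2\times\bbP^2,\quad\bbP^2\times\bbP^2,
\end{equation}
their blowups along the closed orbit $\bbP^1\times\bbP^1$, the quadric $Q^4$, and its blowup along a conic which is a plane section.

The thirteenth is $\Sp_4/B$. Indeed, a general Lagrangian plane in $\bbC^2\oplus\bbC^2$ is a graph, so a general flag has a diagonal Borel subgroup as its stabilizer in $\SL_2^2$. Thus $\Sp_4/B$ belongs to the list, and it is none of the twelve.

The number of actions of rank two on fourfolds is therefore
\[(40+81)+(19+12)+(15+13)+(5+13)+13=211.\]

\begin{proof}[Proof of Theorem~\ref{main}]
An action whose rank equals the dimension is a toric structure. The other entries of the table were computed above, with $285+116=401$ for fourfolds of rank three. The variety is singular for 29 actions of rank three, for the two actions of rank two coming from the singular entries marked $*$, and for one action of rank one. This leaves $900-32=868$.
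\end{proof}

\section{The underlying fourfolds}\label{under}

\begin{prop}\label{iso}
Among the 116 actions of Theorem~\ref{rank3}, two have isomorphic varieties only in the following four cases. The cone over $Q^3$ and the bundles $\bbP_{Q^3}(\mathcal O\oplus\mathcal O(k))$, $k=0,1,2$, each carry one action of type T and one of type N.
\end{prop}

\begin{proof}
Since $X$ is not toric, the three-dimensional maximal torus of $\bar G$ is maximal in the linear algebraic group $\Aut(X)$. An isomorphism between two of our varieties can thus be chosen to match these tori. It lifts to an isomorphism of Cox rings respecting the resulting finer gradings.

The finer grading group is the free group on the variables, modulo the differences of the exponent vectors of the three monomials of $f$. (It is torsion free because $h$ is primitive.) These monomials have disjoint supports and total degree at least two. Hence no other monomial has the same degree as a variable. The isomorphism therefore permutes the variables up to scalars, and matches the relations.

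The pair $(\Omega,h)$ is determined by the degrees of the variables in $\Pic X$, by the exponents in $f$, and by the choice of the two monomials made of color variables. If $A\geq3$, this choice is forced. If $A=2$, then $f$ is a quadratic form of rank five or six, since $h$ is primitive.

Suppose that the rank is six and that two choices are possible. Then the three monomials have the same unordered pair of degrees, so the choices differ by a permutation preserving degrees.

Suppose that the rank is five and that two choices are possible. Then the five variables have the same degree. By Lemma~\ref{converse}, there is then exactly one action of each type. The type T entries concerned are those marked $*$ which have a single negative vertex, with $\delta=2$. These are the entries $110$ in the rows 1.17, 2.34, 2.35 and 2.36. They give the four horospherical varieties of rank one with $Y=Q^3$.
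\end{proof}

\begin{proof}[Proof of Theorem~\ref{varieties}]
Proposition~\ref{iso} gives 112 non-toric varieties, of which $29-1=28$ are singular. By Proposition~\ref{up}, they include all non-toric fourfolds with an action of kind (I) or (D). They also include $Q^4$ and the horospherical fourfolds of rank one with $Y=\Fl_3$ or $Q^3$, whose Cox rings have the form (T). In particular they include $\Fl_3\times\bbP^1$ and $Q^3\times\bbP^1$.

By Section~\ref{low}, eight non-toric varieties remain, and all are smooth. They are $\Sp_4/B$, the blowup of $Q^4$ along a conic, the blowup of $\bbP^2\times\bbP^2$ along the diagonal, and the blowups of the five products \eqref{five}. In this order, their Picard numbers and anticanonical degrees are \cite[Appendix B]{DM}
\[(2,384),\ (2,352),\ (3,336),\ (3,324),\ (3,304),\ (5,252),\ (4,248),\ (3,230).\]
So they are pairwise distinct.

The connected automorphism group of a blowup is the connected stabilizer of its center. Up to isogeny, the eight groups are therefore $\Sp_4$, $\SO_3\times\SO_3$, $\PGL_3$, and five times $\PGL_2^2$. All have rank two, so none of the eight varieties is among the 112.

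The total is $124+112+8=244$. For an action of rank three, the Picard number is the number of vertices minus three, a double color being counted twice. This gives the table in the statement.
\end{proof}

\appendix
\section{The actions of rank three}

Table~\ref{tabtoric} rewrites the list of \cite{Ba,Sa}, with Batyrev's letters. A bold letter is the sum of a block of vertices, $\bx=x_1+\dots+x_{|x|}$, of size two unless indicated. The symbol $(\star)$ stands for the relations $t+t'=0$, $t+u=s$. In the rows containing $S$, the polytope also has the vertices of the smooth Fano polygon $S$, and $S_0$ denotes the set of these vertices together with $0$.

In Tables~\ref{tabord} and~\ref{tabexc}, the letter $s$ marks the singular varieties. The signs $*,\dagger,\ddagger$ were defined before Proposition~\ref{up}.

\begin{table}[!ht]\small
\begin{tabular}{l>{\raggedright\arraybackslash}p{8.2cm}cccc}
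\toprule
type&relations&number&$t_4(2)$&$t_4(2,2)$&$t_4(3)$\\ \midrule
$\bbP^4$&$|x|=5$; $\bx=0$&1&1&1&1\\
B&$|x|=4$; $(\bx,\by)=(ky_1,0)$, $0\leq k\leq3$, or $(0,x_1)$&5&7&6&5\\
C&$|x|=|y|=3$; $\bx=0$; $\by\in\{0,x_1,2x_1,x_1+x_2\}$&4&7&4&4\\
D&$|x|=3$; $\bx=0$; $(\by,\bz)=(0,0)$, $(x_1,0)$, $(x_1,x_1)$, $(x_1,x_2)$, $(0,y_1)$, $(x_1,y_1)$&6&12&10&2\\
&$|x|=3$; $\bx\in\{y_1,2y_1\}$; $(\by,\bz)=(0,0)$, $(0,y_1)$, $(0,y_2)$, $(0,x_1)$, $(z_1,0)$&10&18&8&8\\
&$|x|=3$; $\bx=y_1+z_1$; $\by=0$; $\bz\in\{0,y_1,y_2\}$&3&3&0&3\\
E&$(\star)$; $|x|=3$; $u+\bx\in\{0,t,2t\}$&3&3&0&3\\
G&$t+\bx=0$; $u+\by\in\{0,t,x_1\}$; $t+u=s$&3&4&2&0\\
&$t+\bx=0$; $u+\by=0$; $u+\bx=s$&1&2&1&0\\
&$t+t'=0$; $(u+\bx,u+\by)=(0,t)$, $(t,2t)$&2&4&2&0\\
H, K&$S$ a pentagon or hexagon; $|x|=3$; $\bx$ interior to $3S$&14&14&0&14\\
I&$(\star)$; $u+\bx\in\{0,t\}$; $\by\in\{0,t,t',u,s,x_1\}$&12&22&10&0\\
&$(\star)$; $u+\bx=y_1$; $\by\in\{0,t,t'\}$&3&3&0&0\\
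J&$(\star)$; $(u+\bx,u+\by)=(0,t)$, $(0,t')$&2&3&2&0\\
L&$S$ a quadrilateral; $\bx\in S_0$; $\by\in S_0\cup\{x_1\}$&13&20&16&0\\
Q&the same, with $S$ the pentagon&17&24&13&0\\
U&the same, with $S$ the hexagon&8&9&6&0\\
M, R&exactly one pair of equivalent vertices&8&8&0&0\\
others&no equivalent vertices&9&0&0&0\\ \midrule
total&&124&164&81&40\\ \bottomrule
\end{tabular}
\medskip
\caption{Toric fourfolds.}\label{tabtoric}
\end{table}

\begin{table}[!ht]\small
\[
\begin{array}{llcll}
\toprule
\Omega&\text{other vertices}&t_3(2)&h\text{ of type T}&h\text{ of type N}\\ \midrule
1.17&\bar1\bar1\bar1&1&11\bar1^{*},\ 110^{*s}&2\bar1\bar1^{s}\\
2.34&00\bar1,\ \bar1\bar10&2&110^{*\ddagger},\ 10\bar1&2\bar10^{\ddagger}\\
2.35&00\bar1,\ \bar1\bar11&1&110^{*},\ 1\bar1\bar1,\ 10\bar1^{s}&2\bar10,\ \bar10\bar2^{s}\\
2.36&00\bar1,\ \bar1\bar12&1&110^{*},\ 1\bar1\bar1^{s},\ 10\bar1^{s}&2\bar10,\ \bar10\bar2^{s},\ \bar1\bar1\bar2^{s}\\
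2.33&\bar1\bar10,\ 10\bar1&2&011,\ \bar111,\ \bar21\bar1^{*},\ \bar210^{*s}&\bar120^{s},\ \bar22\bar1^{s}\\
3.27&\bar100,\ 0\bar10,\ 00\bar1&1&110^{\ddagger}&\\
3.28&\bar100,\ 1\bar10,\ 00\bar1&2&011,\ \bar101,\ \bar110^{\ddagger}&\bar2\bar10^{\ddagger}\\
3.31&\bar100,\ 1\bar10,\ 10\bar1&1&011,\ \bar110&\bar2\bar1\bar1^{s},\ \bar2\bar10^{s}\\
3.25&\bar100,\ 1\bar10,\ \bar10\bar1&1&011,\ 110&\\
3.30&\bar100,\ 1\bar10,\ 01\bar1&1&0\bar11,\ \bar1\bar11,\ \bar101,\ \bar1\bar2\bar1,\ \bar1\bar20^{s}&0\bar2\bar1,\ \bar2\bar10^{s},\ \bar2\bar2\bar1^{s}\\
3.26&00\bar1,\ 101,\ \bar1\bar10&1&\bar210^{*},\ \bar111,\ 10\bar1,\ 01\bar1,\ \bar11\bar1&\bar120^{s}\\
3.29&00\bar1,\ 101,\ \bar1\bar11&1&\bar210^{*},\ 1\bar1\bar1,\ 10\bar1^{s},\ 01\bar1^{s},\ \bar11\bar1,\ \bar21\bar1^{s}&\bar120^{s},\ 0\bar1\bar2^{s},\ \bar10\bar2^{s}\\
4.10&\Pi,\ 00\bar1&1&\bar101,\ 1\bar10^{\ddagger},\ \bar1\bar10^{\ddagger}&\\
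4.12&\Pi,\ 11\bar1&1&\bar101,\ 1\bar10^{\dagger},\ \bar1\bar1\bar1,\ \bar1\bar10^{s}&\bar20\bar1\\
4.11&\Pi,\ 10\bar1&1&\bar101,\ 0\bar11,\ \bar110,\ \bar1\bar10&\bar20\bar1\\
4.9&\Pi,\ \bar10\bar1&1&\bar101,\ 0\bar11,\ 100,\ 1\bar10&\\
5.3&\Pi,\ \bar1\bar10,\ 00\bar1&1&100^{\ddagger}&\\
5.2&\Pi,\ \bar1\bar10,\ 10\bar1&1&010^{\dagger},\ \bar100&\\ \midrule
\text{total}&&21&56&21\\ \bottomrule
\end{array}
\]
\caption{Ordinary pairs. Each polytope is named after its toric threefold. Its vertices are $100$, $010$, $001$ and those listed, where $\Pi=\{110,\bar100,0\bar10\}$. The form $h=[a,b,c]$ is written $abc$.}\label{tabord}
\end{table}

\begin{table}[!ht]\small
\[
\begin{array}{llll}
\toprule
&L&\text{colors of type T}&\text{color of type N}\\ \midrule
a_1&100,\ 010,\ \bar1\bar10,\ 001,\ 101&00^{\dagger}&00^{\dagger},\ \bar10^{\dagger}\\
a_2&100,\ \bar100,\ 010,\ 0\bar10,\ 001,\ 101&00^{\ddagger}&00^{\ddagger},\ \bar10^{\ddagger},\ \bar11\\
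a_3&100,\ \bar100,\ 010,\ 1\bar10,\ 001,\ 101&00^{\dagger},\ \bar10^{\dagger}&00^{\dagger},\ \bar10^{\dagger},\ \bar20^{\dagger},\ \bar11\\ \midrule
b_1&100,\ \bar100,\ 001,\ 101&\{01,\bar1\bar1\}^*,\ \{01,0\bar1\}^*,\ \{01,1\bar1\}^*&\\
b_2&100,\ \bar100,\ 010,\ 001,\ 101&\{00,\bar2\bar1\},\ \{00,\bar1\bar1\},\ \{00,1\bar1\}&\bar1\bar1^{s},\ 0\bar1^{s},\ 1\bar1^{s}\\
b_3&100,\ \bar100,\ 010,\ 001,\ 011&\{00,1\bar1\}&0\bar1^{\ddagger},\ 1\bar1\\
b_4&100,\ \bar100,\ 010,\ 001,\ 011,\ 111&&\bar1\bar1\\ \midrule
c_0&100,\ 001,\ 101&\{01,\bar1\bar1\}^*&\\
c_1&100,\ 010,\ 001,\ 101&\{0\bar1,\bar10\},\ \{0\bar1,\bar11\},\ \{1\bar1,\bar10\}&\bar1\bar1^{s}\\
c_2&100,\ 010,\ 001,\ 111&\{0\bar1,\bar10\}&\bar1\bar1^{\dagger}\\
c_3&100,\ 010,\ 001,\ 111,\ 101&\{0\bar1,\bar10\}&\bar1\bar1^{s}\\
c_4&100,\ 010,\ 001,\ 111,\ 110&\{0\bar1,\bar10\},\ \{0\bar1,\bar1\bar1\}&\bar1\bar1^{\dagger}\\
c_5&100,\ 010,\ 001,\ 111,\ 112&&\bar1\bar1^{\dagger}\\ \midrule
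&\text{total}&19&20\\ \bottomrule
\end{array}
\]
\caption{Exceptional pairs, with $h=[0,0,-1]$. The color $ij$ is $(i,j,-1)$ in type T and $(i,j,-2)$ in type N. In the rows $a_1,a_2,a_3$, each entry of type T is a double color.}\label{tabexc}
\end{table}

\clearpage
\end{document}
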